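# Algebraization of difference eigenvalue equations beyond $U_q(sl_2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Second order $q$-difference operators preserving a subspace of codimension $k$ in the space of polynomials of degree at most $n$ are classified for all $k$ and $n\ge 5k+2$. They are expressed through equilibria of the trigonometric Ruijsenaars–Schneider system in an external field. Bilinear forms in the generators of $U_q(sl_2)$ correspond to the system without particles. A generic bilinear form has as many partners with $\kappa$ particles as there are 10-coloured partitions of $\kappa$. For the $q$-Heun operator the number of colours is 8. Bethe equations for the new operators are given.

## 1. Introduction

We study polynomial solutions of the equation
$$L\Psi\equiv A(z)\Psi(pz)+B(z)\Psi(z)+D(z)\Psi(z/p)=E\Psi(z),\tag{1}$$
where $p=q^2$ is not a root of unity. Let $Tf(z)=f(pz)$, and let $Pol_n$ be the space of polynomials of degree at most $n$. Put
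$$h=a(z)T+b(z)+d(z)T^{-1},\qquad \lambda_i(y)=a_iy+b_i+d_i/y,$$
where $a=\sum_{|i|\le2}a_iz^i$, and similarly for $b$ and $d$. Wiegmann and Zabrodin [1] showed that the operators (1) preserving $Pol_N$, $N\geq 2$, are the operators $h$ with
$$\lambda_2(p^N)=\lambda_2(p^{N-1})=\lambda_1(p^N)=0,\qquad \lambda_{-2}(1)=\lambda_{-2}(p)=\lambda_{-1}(1)=0.\tag{2}$$
They identified these with bilinear forms in the generators of $U_q(sl_2)$ at spin $N/2$. We call $h$ a *bilinear form* if (2) holds for some integer $N$, and a *tridiagonal form* if also $\lambda_{\pm2}=0$. Tridiagonal forms are $q$-Heun operators [2, 3].

An operator can have many polynomial eigenfunctions without preserving any $Pol_N$. For differential operators, invariant subspaces of codimension one were classified in [4], and further families are constructed in [5]. Quasi-exactly solvable difference operators and the exceptional Askey–Wilson families are reviewed in [6]. We know of no classification in positive codimension for difference operators. Here we give one for every codimension, and we count the resulting operators.

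Let $\mathcal C_\kappa$ be the space of quadruples
$$p^{-1}XY-YX=vw,\qquad X,Y\in GL_\kappa,\tag{3}$$
modulo conjugation, where $v$ is a column and $w$ is a row. Put $c=(p-1)^2/p$ and
$$\tau(z)=\det(z-X),\qquad \Phi(z)=\frac{\tau(pz)\tau(z/p)}{\tau(z)^2},\qquad \rho(z)=w(z-X)^{-1}a(X/p)v .$$
To any $h$ we attach an operator and a function on $\mathcal C_\kappa$:
$$L_h(X,Y)=a(z)T+b(z)+\rho(z)-\rho(pz)+d(z)\Phi(z)T^{-1},\tag{4}$$
$$F_h=\operatorname{tr}\big[p^{-1}a(X/p)Y+d(X)Y^{-1}+\hat b(X)\big],\qquad \hat b(z)=\sum_{i\ne0}\frac{1-p^{-i}}{i(p-1)}\,b_iz^i .\tag{5}$$
For a bilinear form $h$ we also set
$$G=F_h+\tfrac c2\big[d_2p^{-N-1}(\operatorname{tr}X)^2+d_{-2}(\operatorname{tr}X^{-1})^2\big].\tag{6}$$
A *partner of $h$ of rank $\kappa$* is the operator
$$L_h(X,Y)+c\,\big(d_2p^{-N}z\operatorname{tr}X+d_{-2}z^{-1}\operatorname{tr}X^{-1}\big)\tag{7}$$
taken at a critical point of $G$ on $\mathcal C_\kappa$. The only partner of rank zero is $h$ itself.

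**Theorem 1.** *Let the operator (1) preserve a subspace $V\subset Pol_n$ of codimension $k$, where $n\ge5k+2$. Then there is a polynomial $\pi$ such that $\pi^{-1}L\pi=L_h(X,Y)$, where $(X,Y)$ is a critical point of $F_h$ on $\mathcal C_\kappa$ and $\kappa\le4k^2$.*

*If the two highest degrees occurring in $V$ are consecutive, and so are the two lowest orders at $z=0$, then $\pi^{-1}L\pi$ can be taken to be a partner of a bilinear form.*

*Conversely, for $N\ge0$ every partner, conjugated by $\tau$, preserves a subspace of $Pol_{N+\kappa}$ of codimension at most $\kappa$. The codimension is exactly $\kappa$ if $\kappa\le N+1$.*

For $k=0$ this is the classification of [1].

**Theorem 2.** *Define $M_r(\kappa)$ by $\sum_\kappa M_r(\kappa)s^\kappa=\prod_{i\ge1}(1-s^i)^{-r}$. Fix $N$ and $\kappa$, and let $p$ and the free coefficients of $h$ lie outside a proper algebraic subset. Then a bilinear form has exactly $M_{10}(\kappa)$ partners of rank $\kappa$, and a tridiagonal form has exactly $M_8(\kappa)$. The partners are pairwise gauge inequivalent. For $\kappa>0$ none of them is gauge equivalent to a bilinear form.*

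The first values are $1,10,65,330$ and $1,8,44,192$.

Several ingredients have known origins.

- The relation between poles of monodromy-free potentials and Calogero–Moser equilibria goes back to [7]; see also [8, 9].
- The passage from local conditions to matrices is a version of Wilson's correspondence [10]. Its $q$-analogues were studied in [11, 12]. We prove the form we need directly.
- The residue calculation of Sect. 3 follows the method of [13].
- Counting solutions by letting poles gather into harmonic clusters was used for monster potentials in [14]. The main work in our case is to show that no solution escapes in the limit.

Sect. 2 introduces the function spaces. Sect. 3 constructs the operators and gives their Bethe equations. Theorem 2 is proved in Sect. 4. Appendix A shows that there are no other operators, and Appendix B contains a lemma on matrices.

## 2. Calogero–Moser spaces and rational functions

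We use the following facts from [15, Sect. 2]. The space $\mathcal C_\kappa$ is a smooth irreducible symplectic variety of dimension $2\kappa$. It has a dense open set, which we call *the chart*, where $X=\operatorname{diag}(x_i)$ with $x_i/x_j\ne1,p^{\pm1},p^{\pm2}$ for $i\neq j$, and $Y_{ij}=v_iw_j/(x_i/p-x_j)$. The numbers $x_i$ and $\gamma_i=v_iw_i$ are coordinates there. Their brackets are $\{x_i,x_j\}=0$, $\{\log x_i,\log\gamma_j\}=\delta_{ij}$ and, for $i\ne j$,
$$\{\log\gamma_i,\log\gamma_j\}=\omega_{ij}=\frac{2x_j}{x_i-x_j}-\frac{x_j}{px_i-x_j}-\frac{x_j}{x_i/p-x_j}.$$

Put $\varphi(u)=1-cu/(u-1)^2$, so that $\Phi(z)=\prod_i\varphi(z/x_i)$. The Cauchy determinant gives
$$\det Y=\prod_iY_{ii}\prod_{i<j}\varphi(x_i/x_j)^{-1},\qquad (Y^{-1})_{ii}=Y_{ii}^{-1}\prod_{j\ne i}\varphi(x_i/x_j).\tag{8}$$

To each point of $\mathcal C_\kappa$ we attach the space
$$\mathcal W(X,Y)=\{f=f_0+w(z-X)^{-1}\chi:\ f_0\in\mathbb C[z^{\pm1}],\ \ (1-Y)\chi=f_0(X/p)v\}.\tag{9}$$
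We call $f_0$ the Laurent part of $f$. On the chart, $\mathcal W$ consists of the rational functions whose poles in $\mathbb C^*$ are simple, lie at the $x_i$, and satisfy
$$\operatorname{Res}_{x_i}f=\gamma_if(x_i/p).$$

The function $f$ determines $\chi$. Indeed, if $f=0$ and $\chi\neq0$, then (3) gives $YX^i\chi=p^{-i}X^i\chi$ for all $i\ge0$, which is impossible.

Multiplication by $z$ replaces $(f_0,\chi)$ by $(zf_0+w\chi,X\chi)$. By (3) it maps $\mathcal W(X,Y)$ onto $\mathcal W(X,pY)$, with $v$ replaced by $pv$. Hence $\mathcal W$ contains
$$\psi_s=z^sS(z,p^s),\qquad S(z,y)=1+w(z-X)^{-1}(y-Y)^{-1}v,$$
whenever $p^s$ is not an eigenvalue of $Y$. We need three properties.

**(a)** Suppose that $p^{s_1},\dots,p^{s_2}$ are not eigenvalues of $Y$. Then any $f\in\mathcal W$ of order at least $s_1$ at $0$ and degree at most $s_2$ at $\infty$ is a combination of $\psi_{s_1},\dots,\psi_{s_2}$.

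To see this, subtract the $\psi_s$ until the degree is below $s_1$. Then $z^{-s_1}f\in\mathcal W(X,Y/p^{s_1})$ has zero Laurent part, so it vanishes by (9).

**(b)** We have $S(z,\infty)=1$ and $S(z,0)=p^{-\kappa}\tau(pz)/\tau(z)$. The second formula follows from $X+Y^{-1}vw=Y^{-1}XY/p$.

**(c)** The map from $\mathcal C_\kappa$ to the functions $S$ is an injective immersion.

Indeed, $XY=pYX$ cannot hold on a nonzero invariant subspace or quotient, as determinants show. So $v$ and $w$ are cyclic for the pair $X,Y$. The function $S$ determines all $wX^iY^jv$, and hence, by (3), all $wMv$ for words $M$ in $X,Y$. In a basis of vectors $Mv$, the quadruple is a rational function of these numbers, regular near the given point.

## 3. Second order operators related to $\mathcal C_\kappa$

### 3.1. The invariance condition

**Proposition.** *The operator $L_h(X,Y)$ preserves $\mathcal W(X,Y)$ if and only if $dF_h=0$. Every operator (1) that preserves $\mathcal W$ and has rational coefficients of size $O(z^2)$ at $\infty$ and $O(z^{-2})$ at $0$ is of this form.*

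We begin on the chart. There $\rho=\sum\alpha_i/(z-x_i)$ with $\alpha_i=\gamma_ia(x_i/p)$. The coefficient $D=d\Phi$ of $L_h$ vanishes at $p^{\pm1}x_i$. Near the poles write
$$B=\frac{\alpha_i}{z-x_i}+B_i^++\dots,\qquad B=-\frac{\alpha_i}{pz-x_i}+B_i^-+\dots,\qquad D=\frac{D_i''}{(z-x_i)^2}+\frac{D_i'}{z-x_i}+\dots$$

Let the point of $\mathcal C_\kappa$ move, and let $f$ stay in the moving space $\mathcal W$. The function $g=\dot f+L_hf$ is regular at $p^{\pm1}x_i$. It belongs to $\mathcal W$ provided that
$$\dot x_i=-\alpha_i-\frac{D_i''}{\gamma_i},\qquad \frac{\dot\gamma_i}{\gamma_i}=B_i^--B_i^+-\frac{D_i'}{\gamma_i}+\frac{\gamma_i}{p}a'(x_i/p).\tag{10}$$
The first equation removes the double pole at $x_i$. In the condition $\operatorname{Res}_{x_i}g=\gamma_ig(x_i/p)$, the constant term of $f$ at $x_i$ cancels by the choice of $\alpha_i$. The term with $f'(x_i/p)$ cancels by the first equation, and the term with $f(x_i/p)$ by the second.

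Put $u_i=-\alpha_i/x_i$ and $e_i=D_i''/(x_i\gamma_i)=-c\,x_id(x_i)\gamma_i^{-1}\prod_{j\ne i}\varphi(x_i/x_j)$. By (8),
$$(p-1)F_h=\sum_i\big(u_i+e_i+(p-1)\hat b(x_i)\big).$$
With $\partial_i=x_i\partial/\partial x_i$ and $j\ne i$, we have
$$\partial_iu_i=-u_i-\frac{\gamma_i}{p}a'(x_i/p),\qquad \partial_ie_i=\frac{D_i'}{\gamma_i},\qquad \partial_ie_j=-\omega_{ij}e_j,$$
$$B_i^+-B_i^-=b(x_i)-b(x_i/p)-u_i-\sum_{j\ne i}\omega_{ij}u_j .$$
These identities show that (10) are Hamilton's equations for $(p-1)F_h$.

Let $\delta$ be the corresponding vector field on $\mathcal C_\kappa$. By (a), on the chart,
$$(\delta+L_h)\psi_s\in\operatorname{span}(\psi_{s-2},\dots,\psi_{s+2}).\tag{11}$$
The coefficients of this combination are found from a unitriangular system at $z=\infty$. So (11) extends by continuity to every point of $\mathcal C_\kappa$, for all large $s$.

Suppose that $dF_h=0$, so that $L_h\psi_s\in\mathcal W$ for large $s$. Choose a polynomial $\theta$ with $\theta(0)\ne0$ such that both $\theta\,\mathbb C[z^{\pm1}]$ and its image under $L_h$ lie in $\tau(pz)\mathbb C[z^{\pm1}]\subset\mathcal W$. Modulo multiples of $\theta$, any $f\in\mathcal W$ has arbitrarily high order at $0$. By (a) it is then a combination of $\psi_s$ with large $s$. Thus $L_h\mathcal W\subset\mathcal W$.

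Conversely, let $L$ be as in the Proposition. Applying (a) to $L\psi_s$ for all large $s$ gives
$$AyS(pz,y)+BS(z,y)+Dy^{-1}S(z/p,y)=\sum_{|j|\le2}C_j(y)z^jS(z,p^jy).\tag{12}$$
The $C_j$ are rational, of size $O(y)$ at $\infty$ and $O(1/y)$ at $0$. By (b), the limits $y\to\infty$ and $y\to0$ give $A=a$ and $D=d\Phi$ with Laurent polynomials $a,d$.

Let $b$ be the Laurent part of $B$. Then $L-L_h$ is a function $\beta(z)$, regular at $0$ and vanishing at $\infty$. By (11), $\beta\psi_s-\delta\psi_s$ lies in $\mathcal W$. It has order at least $s$ and degree less than $s$, so it is zero. Hence $\delta S=\beta S$. Letting $y\to\infty$ gives $\beta=0$. Then (c) gives $\delta=0$, that is, $dF_h=0$. This proves the Proposition.

### 3.2. Partners and Bethe equations

Let $\mathcal W_N$ consist of the $f\in\mathcal W$ that are regular at $0$ and $O(z^N)$ at $\infty$. An operator preserves these growth conditions exactly when the Laurent parts of its coefficients satisfy (2). Now
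$$\Phi=1-cz^{-1}\operatorname{tr}X+\dots\ \text{ at }\infty,\qquad \Phi=1-cz\operatorname{tr}X^{-1}+\dots\ \text{ at }0.$$
The extra terms in (7) compensate these corrections. So an operator (4) preserves the growth conditions if and only if it has the form (7) with a bilinear form $h$.

These extra terms change $b_{\pm1}$. If their coefficients are held fixed, the differential of the corresponding function (5) equals $dG$. Therefore partners preserve $\mathcal W_N$.

For $N\ge0$, the space $\mathcal W_N$ is cut out of $Pol_N\oplus\mathbb C^\kappa$ by the $\kappa$ equations (9). Hence $\dim\mathcal W_N\ge N+1$.

If these equations are dependent, there is a row $u\ne0$ with $uY=u$ and $uX^iv=0$ for $0\le i\le N$. By (3), $uX^i$ is then a left eigenvector of $Y$ with eigenvalue $p^i$ for $0\le i\le N+1$. This requires $\kappa\ge N+2$. Since $\tau\mathcal W_N\subset Pol_{N+\kappa}$, the last assertion of Theorem 1 follows.

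The polynomial $\Psi=\tau f$ satisfies
$$a(z)\frac{\tau(z)}{\tau(pz)}\Psi(pz)+B(z)\Psi(z)+d(z)\frac{\tau(pz)}{\tau(z)}\Psi(z/p)=E\Psi(z).$$
Let $\Psi=\prod_{m=1}^{N+\kappa}(z-z_m)$. Evaluating at a simple root $z_l$ where the expressions below are defined gives the Bethe equations
$$\frac{d(z_l)}{a(z_l)}\,\frac{\tau(pz_l)^2}{\tau(z_l)^2}=p^{N+\kappa}\prod_{m\ne l}\frac{pz_l-z_m}{z_l-pz_m}.$$
The energy is read off at $z=\infty$. For a tridiagonal form,
$$E=\lambda_0(p^N)-cd_1p^{-N}\operatorname{tr}X+\lambda_1(p^{N-1})\Big(\operatorname{tr}X-\sum_mz_m\Big).$$

*Example.* For $\kappa=1$ the matrices are numbers $x,y$, and
$$G=p^{-1}a(x/p)\,y+d(x)/y+\hat b(x)+\tfrac c2\big(d_2p^{-N-1}x^2+d_{-2}x^{-2}\big).$$
Each critical point gives an operator preserving $\{\Psi\in Pol_{N+1}:\Psi(x)=y\Psi(x/p)\}$.

## 4. The limit $q\to1$. The number of partners

We work over the field $K$ of Puiseux series in $\varepsilon=p-1$. The free coefficients of a bilinear form are $a_{-2},\dots,a_2,d_{-1},d_0,d_1,b_0$, with $a_{\pm2}=0$ in the tridiagonal case. We take them to be complex numbers algebraically independent over $\mathbb Q$. Together with $p$ they form a generic point of the parameter space. Theorem 2 is an algebraic statement over $\mathbb Q$, so it suffices to prove it at this point.

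We use the non-archimedean absolute value of $K$. "Small" means of absolute value less than 1, and $\equiv$ denotes equality up to small terms. For a matrix, $\|\cdot\|$ is the largest absolute value of an entry and $r(\cdot)$ is the spectral radius. A positive number used as a scalar stands for the power of $\varepsilon$ with that absolute value.

### 4.1. One particle

At $p=1$ and $\kappa=1$, the function $G$ is, up to a constant,
$$h_0(z,y)=(y-1)\big(a(z)-d(z)/y\big),\qquad a_{\pm2}=d_{\pm2}.$$
In this subsection a prime means $z\,d/dz$. The critical equations are $ay^2=d$ and $(y-1)(a'-d'/y)=0$.

Two solutions have $y=1$ and $a=d$. They are nondegenerate because $a'\ne d'$ there. The other solutions have $y=d'/a'$ and
$$\Theta\equiv ad'^2-da'^2=0 .$$
The exponents in $\Theta$ range exactly from $-4$ to $4$, or from $-3$ to $3$ in the tridiagonal case.

By genericity, $a,d,a',d'$ do not vanish at the roots of $\Theta$, and $\Theta\ne0$ where $a=d$. The roots are simple, because $\Theta/a'^2+d_0$ does not involve the transcendental number $d_0$.

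Thus $h_0$ has exactly 10 critical points $(z_\alpha,y_\alpha)$, or 8 in the tridiagonal case. They are nondegenerate, the $z_\alpha$ are distinct, and $a(z_\alpha)d(z_\alpha)\neq0$.

### 4.2. Blocks and flows

Divide the eigenvalues of $X$ into groups so that no ratio between different groups is $1$ or $p^{\pm1}$. In the corresponding decomposition the diagonal blocks $(X_\alpha,Y_\alpha)$ satisfy (3). They determine the off-diagonal blocks of $Y$ uniquely.

By (8) and continuity, $Y$ is invertible exactly when all $Y_\alpha$ are. So $\mathcal C_\kappa$ is locally the product of the spaces $\mathcal C_{\kappa_\alpha}$, and $G=\sum_\alpha G(X_\alpha,Y_\alpha)+I$ with
$$\begin{aligned}I={}&\sum_\alpha\operatorname{tr}\big[d(X_\alpha)(\Phi_\alpha(X_\alpha)-1)Y_\alpha^{-1}\big]\\&+c\sum_{\alpha<\beta}\big(d_2p^{-N-1}\operatorname{tr}X_\alpha\operatorname{tr}X_\beta+d_{-2}\operatorname{tr}X_\alpha^{-1}\operatorname{tr}X_\beta^{-1}\big).\end{aligned}\tag{13}$$
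Here $\Phi_\alpha(z)$ is the product of $\varphi(z/x)$ over the eigenvalues $x$ in the other groups.

For any integer $j$, the pair $X$, $Z=X^jY$ satisfies a relation of the form (3). Hence, for any Laurent polynomial $g$, the flow
$$X\to(1+tg(Z))X,\qquad Z\ \text{fixed},\tag{14}$$
preserves (3).

For large eigenvalues of $X$ we use the variables
$$U=X^{-1},\qquad \hat Y=p^{-N-1}Y=1+HU,\qquad H=(\hat Y-1)X .$$
In these variables (3) says that
$$p^{-1}(1+HU)-(1+UH)\ \text{ has rank one}.\tag{15}$$
This is preserved by the flows
$$U\to U+t(1+UH)g(H),\ \ H\text{ fixed};\qquad H\to H+t\hat Y,\ \ U\text{ fixed}.\tag{16}$$

The matrix $R=X/p-YXY^{-1}$ has rank one, so $\operatorname{tr}R^2=(\operatorname{tr}R)^2$. This gives
$$\operatorname{tr}(XYXY^{-1})=\operatorname{tr}X^2+\tfrac c2\big[\operatorname{tr}X^2-(\operatorname{tr}X)^2\big].$$
Together with (2), it puts the terms of $G$ of positive degree in $X$ into the form
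$$a_2p^{N-2}\operatorname{tr}(H^2\hat Y^{-1})+a_1p^{N-1}\operatorname{tr}H-d_1p^{-N-1}\operatorname{tr}(H\hat Y^{-1}).\tag{17}$$
The remaining terms are polynomial in $U$ and $\hat Y^{\pm1}$.

Small eigenvalues are treated in the same way. One replaces $X,p$ by $X^{-1},p^{-1}$, takes $\hat Y=Y$, and reverses the signs of the indices of $a_i,d_i$. Only the harmless powers of $p$ in (17) change.

### 4.3. No particle escapes

Fix a critical point of $G$ over $K$. We treat a general bilinear form and indicate the tridiagonal case afterwards.

A *cluster* is a maximal group of eigenvalues of $X$ whose ratios are $\equiv1$. Let $z$ be one of them. For the corresponding block put $\beta_\pm=r(Y_\alpha^{\pm1})$ and $\beta=\max(\beta_+,\beta_-)\ge1$. The *size* of the cluster is $\beta\max(|z|,|z|^{-1})^2$.

Given $\mu\ge1$, collect the eigenvalues with $|x|>\mu$ into one *end block*, and those with $|x|<1/\mu$ into another. Call $\mu$ *admissible* if $r(H)\le\mu$ on both end blocks and all remaining clusters have size at most $\mu^2$. Large $\mu$ are admissible, and the conditions survive decreasing limits. Let $\mu$ be the least admissible value.

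Appendix B provides bases with the following properties.

- On an end block, $\|U\|<1/\mu$, and $H/\mu$ is integral with diagonal reduction. In particular $\hat Y\equiv1$.
- On a cluster, $X/z\equiv1$, and $Y^{\pm1}/\beta_\pm$ are integral with diagonal reductions.

**The interaction is negligible.** These norm bounds imply $|I|\le|c|\mu^2$. For a cluster this follows from $|\Phi_\alpha-1|\le|c|$ on its residue disc. The products in the second line of (13) obey the same bound unless they involve $\operatorname{tr}X$ on the end block at $\infty$, or $\operatorname{tr}X^{-1}$ on the end block at $0$.

For the end block at $\infty$, let $X'$ denote the rest of $X$. Then
$$d(z)(\Phi_\alpha(z)-1)=-cd_2z\operatorname{tr}X'+\sum_{l\ge0}\sigma_lz^{-l},\qquad|\sigma_l|\le|c|\mu^{l+2}.$$
The series contributes at most $|c|\mu^2$. The first term combines with the second line of (13) to give $cd_2p^{-N-1}\operatorname{tr}X'\operatorname{tr}(H\hat Y^{-1})$, which is also at most $|c|\mu^2$. The other end is symmetric.

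Each flow used below moves one block and preserves the norm bounds for $|t|<1$. By the Cauchy estimate, $|dI/dt|\le|c|\mu^2$ at $t=0$. Since the point is critical,
$$\Big|\frac{d}{dt}G(X_\alpha,Y_\alpha)\Big|<\mu^2 .\tag{18}$$

**A cluster of size $\mu^2$.** Choose the sign with $\beta_\pm=\beta$. Apply (14) with $j=0,1$ and $g=\big((Z/z^j)^{\pm1}/\beta\big)^l$, $l\ge1$. If $y_i$ are the eigenvalues of the block of $Y$, then (18) gives
$$\Big|\sum_i(y_i^{\pm1}/\beta)^l\,(z\partial_z-jy\partial_y)h_0(z,y_i)\Big|<\mu^2 .$$
Apply the Vandermonde argument to the residues of $y_i^{\pm1}/\beta$. It shows that both logarithmic derivatives of $h_0$ are less than $\mu^2$ at every $(z,y_i)$ with $|y_i^{\pm1}|=\beta$.

If $\mu=1$, every $(z,y_i)$ therefore reduces to a critical point of $h_0$.

If $\mu>1$, the monomials of $h_0$ of size $\mu^2$ form a vertex or a side of its Newton rectangle. Their sum must have a critical point. This is impossible for a vertex. It is also impossible for the sides $ya(z)$ and $d(z)/y$, since $a$ and $d$ have simple zeros. The remaining sides are $a_{\pm2}z^{\pm2}(y-1)^2/y$. Hence $|z|=\mu^{\pm1}$, $\beta=1$ and $Y\equiv1$ on this cluster.

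**An end block.** Use the first flow (16) with $g=\mu^{-1}(H/\mu)^l$, $l\ge0$. Along it, $d\hat Y/dt=\hat YHg$. Let $\eta_i$ be the eigenvalues of $H$. From (17), (18) and $\hat Y\equiv1$ we obtain
$$\Big|\sum_i(\eta_i/\mu)^lP(\eta_i)\Big|<\mu^3,\qquad P(\eta)=-a_2\eta^3+d_1\eta^2+(a_0-d_0)\eta .$$
If $\mu>1$, this gives $r(H)<\mu$.

If $\mu=1$, it gives $P(\eta_i)\equiv0$ for each $i$. The second flow (16) then gives $\sum_i(2a_2\eta_i+a_1-d_1)\equiv0$. Since $P$ does not involve $a_1$, algebraic independence forces the end block to be empty.

**The value $\mu>1$ is impossible.** Suppose that $\mu>1$. Join the clusters with $|z|=\mu$ to the end block at $\infty$. They have size $\mu^2$, so on each of the joined blocks $\|H\|<\mu$. Moreover, $\mu U$ reduces to a scalar on each of them, and these scalars are distinct.

Write the matrix in (15) as $v'w'$. Its diagonal blocks are small. After rescaling the basis of each block, all $v'_\alpha$ and $w'_\alpha$ are small. The equations
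$$p^{-1}H_{\alpha\beta}(\mu U_\beta)-(\mu U_\alpha)H_{\alpha\beta}=\mu v'_\alpha w'_\beta$$
now give $\|H_{\alpha\beta}\|<\mu$. Thus $r(H)<\mu$ on the enlarged block. The same holds at $0$. All remaining clusters have size less than $\mu^2$. So a slightly smaller $\mu$ is admissible, a contradiction.

For a tridiagonal form no end blocks are needed. Define the size using the first power of $\max(|z|,|z|^{-1})$, and let $\mu^2$ be the largest size. The last two sides of the rectangle are now $z^{\pm1}(y-1)(a_{\pm1}-d_{\pm1}/y)$. They have simple zeros, so the cluster argument alone gives $\mu=1$.

In both cases we conclude that each cluster has the form
$$X_\alpha=z_\alpha(1+\mathsf x_\alpha),\qquad Y_\alpha=y_\alpha(1+\mathsf y_\alpha),$$
where $(z_\alpha,y_\alpha)$ is a critical point of $h_0$, and $\mathsf x_\alpha,\mathsf y_\alpha$ have small eigenvalues.

### 4.4. Harmonic clusters

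Relation (3) now says that
$$[\mathsf x,\mathsf y]-\varepsilon p^{-1}(1+\mathsf x)(1+\mathsf y)\ \text{ has rank one}.\tag{19}$$
Let $Q_\alpha$ be the quadratic part of $h_0\big(z_\alpha(1+\xi),y_\alpha(1+\eta)\big)$. It is nondegenerate.

Let $\nu$ be the largest spectral radius among all $\mathsf x_\alpha,\mathsf y_\alpha$. Suppose that $\nu^2>|\varepsilon|$, and take a block where $\nu$ is attained. By Appendix B we may assume that $\mathsf x/\nu$ and $\mathsf y/\nu$ reduce to diagonal matrices with entries $\xi_i$ and $\eta_i$, not all zero.

Apply (14) with $g=\nu^{1-l}(Z/z_\alpha^jy_\alpha-1)^l$. The terms of size $\nu^2$ in $dG/dt$ give
$$\sum_i(j\xi_i+\eta_i)^l\,(\partial_\xi-j\partial_\eta)Q_\alpha(\xi_i,\eta_i)=0,\qquad l\ge0 .$$
Choose two integers $j$ for which $j\xi+\eta$ separates the distinct points $(\xi_i,\eta_i)$. Then the gradient of $Q_\alpha$ vanishes at every such point, so all $\xi_i,\eta_i$ are zero. This contradiction proves $\nu^2\le|\varepsilon|$.

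Put $\hbar=\varepsilon^{1/2}$. By Appendix B, the matrices $\mathsf x/\hbar$ and $\mathsf y/\hbar$ are integral in a suitable basis. In these variables (19) at $\hbar=0$ defines the rational Calogero–Moser space, on which $[\mathsf x,\mathsf y]-1$ has rank one.

We use three results of Wilson [10, Sects. 1 and 6]; see also [9].

- The defining equations $[\mathsf x,\mathsf y]-1=vw$ have surjective differential.
- The conjugation action on their solutions is free.
- For matrices of size $\kappa_\alpha$, the fixed points of $(\mathsf x,\mathsf y)\to(s\mathsf x,\mathsf y/s)$ are in bijection with the partitions of $\kappa_\alpha$.

By the first two results, the rescaled spaces form a smooth family near $\hbar=0$. On their product,
$$G=\text{const}+\hbar^2\sum_\alpha\operatorname{tr}Q_\alpha(\mathsf x_\alpha,\mathsf y_\alpha)+O(\hbar^3).$$
An $SL_2$ change of $(\mathsf x,\mathsf y)$ makes $\operatorname{tr}Q_\alpha$ proportional to $\operatorname{tr}\mathsf{xy}$, which is the Hamiltonian of the scaling action. Its critical points are the fixed points. They are nondegenerate, because isolated fixed points of a torus action on a smooth variety have no zero weights.

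By the implicit function theorem, each tuple of partitions of total size $\kappa$ extends to exactly one critical point of $G$ over $K$. Every critical point arises in this way, since it is integral in these variables. So there are exactly $M_{10}(\kappa)$ critical points, or $M_8(\kappa)$ in the tridiagonal case.

### 4.5. The partners are distinct

The eigenvalues of $X$ reduce to the $z_\alpha$, and $p\equiv1$. Hence no eigenvalue lies in the $p$-orbit of a zero of $ad$.

The functions $B(z)$ and $A(z)D(pz)=a(z)d(pz)\Phi(pz)$ are gauge invariant. Along an orbit, the order of $\Phi$ is the second difference of the order of $\tau$. So $\Phi$ determines $\tau$, and $\Phi$ has a pole when $\kappa>0$. Thus partners of positive rank are not gauge equivalent to bilinear forms, and two gauge equivalent partners of $h$ are equal.

Suppose that equal partners come from functions $S\ne S'$. Let $\Delta(z)y^{-l}$ be the first nonzero term of $S-S'$ at $y=\infty$. Comparing (12) for $S$ and $S'$, up to order $y^{1-l}$, shows that
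$$a(z)\Delta(pz)-a(z/p^l)\Delta(z)$$
is a Laurent polynomial. The function $\Delta$ has zero Laurent part, so it has a pole $x$ such that $px$ is not a pole. Then $a(x/p^l)=0$, which was excluded. So $S=S'$, and by (c) the two critical points coincide. This completes the proof of Theorem 2.

## 5. Conclusion and discussion

The bilinear forms in $U_q(sl_2)$ are the rank zero members of a hierarchy of algebraized operators. Up to gauge, the operators (4) at critical points of $F_h$ include every second order operator whose invariant subspace of $Pol_n$ has codimension at most $(n-2)/5$. The poles of their coefficients are governed by equilibria of a many-body version of the original operator.

We do not claim that the bounds $n\ge5k+2$ and $\kappa\le4k^2$ are optimal. Theorem 2 concerns generic forms, and the number of partners may drop at special parameters.

Two cases considered in [1] are not treated here. One is $q$ a root of unity, which is relevant to Bloch electrons in a magnetic field. The other is the class of equations solvable in symmetric Laurent polynomials.

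## Appendix A

We prove the first two assertions of Theorem 1. Put $m=\dim V=n+1-k\ge4k+3$.

**A1. Growth of the coefficients.** Polynomials with distinct degrees have a nonzero Casoratian, because its leading coefficient is a Vandermonde determinant. Cramer's rule, applied to three elements of $V$, shows that $A,B,D$ are rational.

Let $s$ be their largest degree at $\infty$. Then $Lz^j=\lambda(p^j)z^{j+s}+\dots$, where $\lambda(p^j)$ vanishes for at most two values of $j$. If $s>0$, it must vanish at the highest degree occurring in $V$ in each residue class modulo $s$. Since $m\ge2k+3$, three consecutive degrees occur in $V$. Hence $s\le2$. In the same way the coefficients are $O(z^{-2})$ at $0$.

**A2. The conditions at the poles are finite in number.** Let $\mathcal O=\mathbb C[[t]]$. On an orbit $\{p^j\zeta\}\subset\mathbb C^*$, a rational function gives the sequence $f_j=f(p^j\zeta(1+t))$ of Laurent series. The operator $L$ acts $\mathbb C((t))$-linearly on all such sequences. Put
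$$\Lambda_i=\{f\in\mathcal O^{\mathbb Z}:\ Lf,\dots,L^if\in\mathcal O^{\mathbb Z}\}.$$
These are $\mathcal O$-modules, and they contain the sequences coming from $V$.

Let $g_i$ be the sum of $\dim\Lambda_{i-1}/\Lambda_i$ over all orbits. It is finite, because on $\Lambda_{i-1}$ the component $(L^if)_j$ can have a pole only at a pole of the coefficients. The operator $L$ embeds $\Lambda_i/\Lambda_{i+1}$ in $\Lambda_{i-1}/\Lambda_i$, so $g_1\ge g_2\ge\dots$

For each $i$ choose $g_i$ polar coefficients of components of $L^if$ that cut out $\Lambda_i$ from $\Lambda_{i-1}$. All the chosen functionals are linearly independent. One of level $i$ involves only $2i+1$ consecutive components of $f$.

Consider the Casoratian $\det\big(f^a(p^iz)\big)_{a,i=0}^{m-1}$ of a basis of $V$. Its degree is at most $\sum_{i<m}(n-i)$, and its order at $0$ is at least $\sum_{i<m}i$. So it has at most $mk$ zeros in $\mathbb C^*$.

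Its order at $p^j\zeta$ is the colength of the $\mathcal O$-span of $V$ in the components $j,\dots,j+m-1$. This is at least the number of chosen functionals supported in that window. A functional of level $i<m/2$ fits in at least $m-2i$ windows. Therefore
$$\sum_{i<m/2}g_i(m-2i)\le mk .\tag{A1}$$

If $g_{2k+1}>0$, the left side is at least $(2k+1)(m-2k-2)$. This exceeds $mk$ because $m>4k+2$. Hence $g_{2k+1}=0$, and $\Lambda=\Lambda_{2k}$ is $L$-invariant.

Since the $g_i$ do not increase, $\sum2ig_i\le(2k+1)\sum g_i$. Then (A1) gives $(m-2k-1)\sum g_i\le mk$. For $k>0$ it follows that $\sum g_i\le2k-1$. For every $k$, therefore,
$$\sum_i2ig_i\le4k^2 .\tag{A2}$$

**A3. From local conditions to matrices.** Let $\Lambda^{<j}$ and $\Lambda^{\ge j}$ consist of the elements of $\Lambda$ supported in the indicated positions. Put
$$E_j=\Lambda/(\Lambda^{<j}+\Lambda^{\ge j}),\qquad E=\bigoplus_{\text{orbits}}\bigoplus_jE_j .$$
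Truncate $f\in\Lambda$ to the positions below $j$. The truncation lies in $\Lambda$ if it is killed by the chosen functionals whose intervals cross this cut. So their number bounds $\dim E_j$. A functional of level $i$ crosses $2i$ cuts, and (A2) gives $\kappa=\dim E\le4k^2$.

The $j$-th components of the elements of $\Lambda^{\ge j}$ form an ideal $t^{n_j}\mathcal O$, with almost all $n_j=0$. Let $\pi$ have a zero of order $n_j$ at each $p^j\zeta$. Divide $\Lambda$ by $\pi$, and replace $L$ by $\pi^{-1}L\pi$. All these ideals then become $\mathcal O$.

For $f\in\Lambda$ let $\chi_j$ be its class in $E_j$. By the normalization, the polar part of $f_j$ depends only on $\chi_j$. Let $X$ act on $E_j$ as multiplication by $z=p^j\zeta(1+t)$. Let $w\chi_j$ be the residue of $f_j\,dz$. The polar part of $f_j$ is then $w(z-X)^{-1}\chi_j$.

If $\chi_j=0$ and $f_j=0$, then $\chi_{j+1}=0$. Hence $\chi_{j+1}$ is an $\mathcal O$-linear function of the pair $(\chi_j,f_j)$. Splitting $f_j$ into its polar and regular parts, we obtain
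$$\chi_{j+1}=R_j\chi_j+f_j^{\rm reg}(X/p)\,v_{j+1}.\tag{A3}$$
Here $R_j:E_j\to E_{j+1}$ is $\mathbb C$-linear, and $v_{j+1}$ is the class of an element of $\Lambda^{\ge j}$ with $j$-th component 1. Multiplying a pair with purely polar $f_j$ by $z$ gives
$$p^{-1}XR_j-R_jX=v_{j+1}w .$$

Let $v$ be the sum of all $v_j$. Define $Y$ to have the blocks $R_j$. Its other blocks are fixed uniquely by (3). The block from any other summand to $E_{j+1}$ sends $\chi$ to $g(X/p)v_{j+1}$, where $g(z)=w(z-X)^{-1}\chi$. For a rational function, the system (A3) is therefore exactly the equation in (9).

Conversely, a solution of (9) has its sequences in $\Lambda$. To see this, start to the left of all the conditions and match the components one at a time, adding elements of $\Lambda^{\ge j}$. By (A3) the classes $\chi_j$ agree at each step. Thus $\mathcal W(X,Y)$ is the space of all rational functions whose sequences lie in $\Lambda$. In particular it is $L$-invariant.

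It remains to show that $Y$ is invertible. If it is not, Appendix B leaves two possibilities.

- The subspace $\ker Y$ is $X$-invariant and killed by $w$. Then some nonzero $\chi_j\in E_j$ has zero polar part and $R_j\chi_j=0$. Represent it by $f$ with $f_j=0$. Then $\chi_{j+1}=0$, so the truncation of $f$ below $j$ lies in $\Lambda$. Hence $\chi_j=0$, a contradiction.
- The subspace $\operatorname{im}Y$ is $X$-invariant and contains $v$. It is then a direct sum of subspaces of the $E_j$. By (A3) it contains every $E_{j+1}$, again a contradiction.

So $(X,Y)\in\mathcal C_\kappa$. Conjugation by $\pi$ preserves the growth bounds of A1. The Proposition now gives the first assertion of Theorem 1.

**A4. The points $0$ and $\infty$.** Multiply $\pi$ by a power of $z$ so that the lowest order in $V/\pi$ is $0$. This only rescales $Y$ and $v$. Let $N$ be the highest degree in $V/\pi$.

Suppose that the degree $N-1$ also occurs. Then $V/\pi+z^{N-2}\mathbb C[[1/z]]=z^N\mathbb C[[1/z]]$. This space is $L$-invariant, since $L$ raises degrees by at most 2. The same argument applies at $0$. By Sect. 3.2, $L$ is a partner of a bilinear form. This proves the second assertion.

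In the general case, take three consecutive degrees $j,j+1,j+2$ occurring in $V/\pi$. The space $V/\pi+z^j\mathbb C[[1/z]]$ is again invariant, and there is a similar space at $0$. These two spaces replace the growth conditions of Sect. 3.2. Their intersection with $\mathcal W$ is a finite-dimensional invariant space containing $V/\pi$.

## Appendix B

**B1.** Let $\alpha AB-BA=vw$ with $\alpha\ne0$. If $w$ vanishes on $\ker B$, then $\ker B$ is $A$-invariant. Otherwise $v\in\operatorname{im}B$, and $\operatorname{im}B$ is $A$-invariant.

As in Laffey's theorem [16], this has the following consequence over $\mathbb C$. If $B_1,B_2$ commute and both $[A,B_i]$ have rank at most one, then $A,B_1,B_2$ are simultaneously triangularizable.

Indeed, if some $B_i$ is not scalar, subtract an eigenvalue from it and take its kernel or image. This is a proper nonzero common invariant subspace. If both $B_i$ are scalar, take an eigenvector of $A$. Then use induction on the size.

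**B2. Lemma.** *Let $A,B_1,B_2$ be matrices over $K$ with spectral radii at most 1, and let $B_1B_2=B_2B_1$. Suppose that each $[A,B_i]+c_i$ has rank at most one after adding a combination of $A,B_i,AB_i,B_iA$ with small coefficients. If $|c_i|\le1$, the three matrices are integral in some basis. If the $c_i$ are small, the basis can be chosen so that all three reductions are diagonal.*

When only two matrices are involved, we take $B_1=B_2$.

Let $\sigma$ be the supremum of $|\operatorname{tr}M|^{1/l}$ over words $M$ of length $l\geq1$ in the three matrices. It is attained, because all such traces are homogeneous polynomials over $\mathbb Q$ in finitely many of them [17]. After division of the matrices by $\max(1,\sigma)$, all words have integral traces.

The matrices are then integral in some basis. For an irreducible set, Burnside's theorem and the trace form show that the words have bounded entries, so they preserve a lattice. A general set is put in block triangular form, and the off-diagonal blocks are scaled down.

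If $\sigma>1$, the reductions are nilpotent and satisfy the hypotheses of B1. They are therefore strictly triangular in a common basis. All words then have small traces, contrary to the choice of $\sigma$. Hence $\sigma\le1$, which proves the first statement.

If the $c_i$ are small, B1 makes the three reductions triangular. Conjugating by $\operatorname{diag}(1,\varepsilon^e,\varepsilon^{2e},\dots)$, with a suitable rational $e$ close to zero, makes them diagonal. This proves the lemma.

## References

1. P. B. Wiegmann, A. V. Zabrodin, *Algebraization of difference eigenvalue equations related to $U_q(sl_2)$*, Nucl. Phys. B451 (1995) 699.
2. K. Takemura, *On $q$-deformations of the Heun equation*, SIGMA 14 (2018) 061.
3. P. Baseilhac, L. Vinet, A. Zhedanov, *The $q$-Heun operator of big $q$-Jacobi type and the $q$-Heun algebra*, arXiv:1808.06695.
4. D. Gómez-Ullate, N. Kamran, R. Milson, *Quasi-exact solvability in a general polynomial setting*, arXiv:nlin/0610065.
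5. S. Li, I. Marquette, S. Post, Y.-Z. Zhang, *Quasi-exactly solvable deformations of quantum systems associated with exceptional orthogonal polynomials*, arXiv:2609.12428.
6. S. Odake, R. Sasaki, *Discrete quantum mechanics*, arXiv:1104.0473.
7. H. Airault, H. P. McKean, J. Moser, Comm. Pure Appl. Math. 30 (1977) 95.
8. J. Gibbons, A. P. Veselov, *On the rational monodromy-free potentials with sextic growth*, arXiv:0807.3501.
9. G. Felder, A. P. Veselov, *Harmonic locus and Calogero–Moser spaces*, arXiv:2404.18471.
10. G. Wilson, *Collisions of Calogero–Moser particles and an adelic Grassmannian*, Invent. Math. 133 (1998) 1.
11. P. Iliev, *$q$-KP hierarchy, bispectrality and Calogero–Moser systems*, J. Geom. Phys. 35 (2000) 157.
12. Yu. Berest, A. Ramadoss, X. Tang, *The Picard group of a noncommutative algebraic torus*, arXiv:1010.3779.
13. I. Krichever, A. Zabrodin, Russian Math. Surveys 50 (1995) 1101.
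14. R. Conti, D. Masoero, *Counting monster potentials*, arXiv:2009.14638.
15. A. Oblomkov, *Double affine Hecke algebras and Calogero–Moser spaces*, Represent. Theory 8 (2004) 243; arXiv:math/0303190.
16. T. J. Laffey, Linear and Multilinear Algebra 6 (1978) 269.
17. C. Procesi, *The invariant theory of $n\times n$ matrices*, Adv. Math. 19 (1976) 306.
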